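\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Rm}{\mathbb{R}^m}
\newcommand{\Qm}{\mathbb{Q}^m}
\newcommand{\ux}{\underline{\xi}}
\newcommand{\ur}{\underline{r}}
\newcommand{\us}{\underline{s}}
\newcommand{\uw}{\underline{w}}

\begin{document}

\title[Exact uniform approximation via Baire category]{Exact uniform approximation and Dirichlet spectrum via Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schleischitz proved that for $m\geq 2$ every $c\in[0,1]$ is the Dirichlet constant of a set of Liouville vectors in $\Rm$ of packing dimension $m-1$. He derived this from a theorem on exact uniform approximation with general approximating functions. We give a short proof of both theorems, metrical claims included. It rests on Dirichlet's Theorem, the intermediate value theorem and Baire's Theorem, and needs neither a recursive construction nor case distinctions. The same proof removes the regularity hypothesis on the approximating function, admits faster decay and improves the dimension bound in the general theorem.
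\end{abstract}

\maketitle

{\footnotesize Math Subject Classification 2020: 11J06, 11J13}

\section{The Dirichlet spectrum}

For $\underline{x}\in\Rm$, write $\Vert\underline{x}\Vert$ for the distance from $\underline{x}$ to $\mathbb{Z}^m$ in the maximum norm. To $\ux\in\Rm$ we attach
\[
\psi_{\ux}(Q)=\min_{q\in\mathbb{Z},\;1\leq q\leq Q}\Vert q\ux\Vert \quad (Q\geq 1),
\qquad\quad
\Theta(\ux)=\limsup_{Q\to\infty}\,Q^{1/m}\psi_{\ux}(Q).
\]
The number $\Theta(\ux)$ is the Dirichlet constant of $\ux$, and $\mathbb{D}_m=\Theta(\Rm)$ is the Dirichlet spectrum. We call $\ux\notin\Qm$ a Liouville vector if
\begin{equation}\label{eq:liou}
\liminf_{Q\to\infty}\,Q^{\nu}\psi_{\ux}(Q)=0\qquad\text{for every }\nu>0.
\end{equation}

Dirichlet's Theorem gives $\mathbb{D}_m\subseteq[0,1]$, and almost every vector has Dirichlet constant $1$ by Davenport and Schmidt~\cite{ds}. Khintchine~\cite{khint} showed that $\Theta(\xi)\geq 1/2$ for irrational $\xi\in\mathbb{R}$, so $\mathbb{D}_1$ has a gap. In higher dimension there are no gaps. This was found by Akhunzhanov and Shatskov~\cite{as} for the Euclidean norm on $\mathbb{R}^2$. Schleischitz~\cite{sch} then proved $\mathbb{D}_m=[0,1]$ for all $m\geq 2$, in the strong form recalled in \S~\ref{res}. Later Agin and Weiss~\cite{aw} showed by a topological argument that the spectrum is an interval for arbitrary norms and for matrices of every size other than $1\times 1$. They obtain dense, uncountable level sets, but not the Liouville property or a dimension bound. Further metrical results for matrices are due to Hussain, Schleischitz and Ward~\cite{hsw}.

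\section{Prescribing the order of uniform approximation in $\Rm$}\label{res}

Our aim is a simple proof of the main result of~\cite{sch}, stated there as Theorem~2.1 and in its general form as Theorem~2.2. We begin with the former.

\begin{theorem}[Schleischitz]\label{A}
Let $m\geq 2$ and $c\in[0,1]$. There is a set of packing dimension $m-1$ in $\Rm$ all of whose elements satisfy $\Theta(\ux)=c$ and \eqref{eq:liou}. Hence $\mathbb{D}_m=[0,1]$.
\end{theorem}

For the general form we use two hypotheses on the approximating function.

\begin{definition}
Let $1\leq k\leq m-1$ be integers. For $\Phi:\mathbb{N}\to(0,\infty)$ consider the conditions
\begin{itemize}
\item[(h1)] $\liminf_{t\to\infty}t^{1/m}\Phi(t)\leq 1$,
\smallskip
\item[(h2)] $\lim_{t\to\infty}t^{1/k}\Phi(t)=\infty$.
\end{itemize}
\end{definition}

\begin{theorem}\label{F}
Let $1\leq k\leq m-1$ and let $\Phi$ satisfy $(h1)$ and $(h2)$. Let $E$ be the set of $\ux\in\Rm$ with the following properties.
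\begin{itemize}
\item[(C1)] $\psi_{\ux}(Q)<\Phi(Q)$ for every $Q\in\mathbb{N}$.
\item[(C2)] For each $\varepsilon>0$, there are infinitely many $Q\in\mathbb{N}$ with $\psi_{\ux}(Q)>(1-\varepsilon)\Phi(Q)$.
\item[(C3)] $\ux$ satisfies \eqref{eq:liou}.
\end{itemize}
Then $E$ is a $G_\delta$ set of packing dimension at least $k$. In particular it is uncountable.
\end{theorem}

The case $k=m-1$ contains~\cite[Theorem~2.2]{sch}. That theorem assumes $\Phi(t)<t^{-1/m}$ for large $t$, which implies $(h1)$, together with $(h2)$ for $k=m-1$ and a regularity condition on $\Phi(\alpha t)/\Phi(t)$ for $\alpha$ near $1$. It asserts that uncountably many $\ux$ satisfy $(C1)$ for large $Q$, $(C2)$ and $(C3)$, and that they form a set of packing dimension at least $m(1-\gamma)$ if $\Phi(t)\gg t^{-\gamma}$. Its first assumption forces $\gamma\geq 1/m$. So our bound $m-1$ is never smaller than $m(1-\gamma)$, and it is larger unless $\gamma=1/m$.

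Condition $(h1)$ is necessary for $(C2)$, by Dirichlet's Theorem. In~\cite[\S~5.4]{sch} it was suggested that the regularity condition is superfluous, and that $t\Phi(t)\to\infty$ might suffice as a lower bound. The case $k=1$ confirms both suggestions. For continuous decreasing $\Phi(t)=o(t^{-1/m})$ with $t\Phi(t)\to\infty$, a closely related existence result, phrased in terms of lattice minima, is~\cite[Theorem~3]{aw}.

\begin{proof}[Deduction of Theorem~\ref{A}]
Apply Theorem~\ref{F} with $k=m-1$, taking $\Phi(t)=ct^{-1/m}$ if $c>0$, and $\Phi(t)=t^{-\tau}$ with $\frac1m<\tau<\frac1{m-1}$ if $c=0$. Since $\psi_{\ux}(Q)=\psi_{\ux}(\lfloor Q\rfloor)$, the upper limit defining $\Theta(\ux)$ may be taken over integers $Q$. Thus all $\ux\in E$ satisfy $\Theta(\ux)=c$ and \eqref{eq:liou}, and $E$ has packing dimension at least $m-1$.

If the dimension of $E$ exceeds $m-1$, we obtain equality by passing to a subset. Indeed, by Joyce and Preiss~\cite{jp}, a Borel set in $\Rm$ of infinite $(m-1)$-dimensional packing measure has a compact subset for which this measure is positive and finite.
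\end{proof}

\section{Remarks on the method}

We look for our vectors in the closure $X$ of the set of \emph{rational} vectors satisfying $(C1)$, and show that a generic point of $X$ belongs to $E$. With this choice of $X$, the genericity of $(C1)$ and $(C3)$ is immediate, and that of $(C2)$ takes one application of the intermediate value theorem. The dimension bound holds because every non-empty open subset of $X$ contains a $k$-dimensional cube.

Several ingredients are borrowed. Moving along rational subspaces is the idea of Khintchine's construction of singular vectors~\cite{khint}, see also~\cite{kmw}. Using their connectedness to reach a prescribed level is the idea of Agin and Weiss~\cite[Theorem~5]{aw}, and Lemma~\ref{ivt} is a version of their inductive step. The vectors in Lemma~\ref{large} are modelled on a single block of the series in~\cite[\S~5.1]{sch}. Estimating packing dimension with Baire's Theorem is a standard device, see~\cite[Chapter~3]{falconer}.

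Our contribution is the space $X$, in which all claims follow together. In comparison with~\cite[\S\S~5--7]{sch}, it replaces the recursive construction and its case analysis, the separate treatment of $m=2$, and the digit and sumset arguments for the dimension. In comparison with~\cite{aw}, we need no induction over nested open sets, no auxiliary function continuous in $Q$, and no theorem on almost all vectors. Unlike~\cite{sch}, we do not obtain explicit vectors, and we do not treat the additional results there on Hausdorff dimension and Cantor sets.

\section{Proof of Theorem~\ref{F}: existence}\label{ex}

From now on $Q$ denotes a positive integer. Put
\[
f_Q(\ux)=\frac{\psi_{\ux}(Q)}{\Phi(Q)},\qquad
G=\{\ux\in\Rm: f_Q(\ux)<1\text{ for all }Q\},\qquad
R=G\cap\Qm,
\]
and let $X$ be the closure of $R$ in $\Rm$. Each $f_Q$ is continuous, as a minimum of finitely many continuous functions. Since $\underline{0}\in R$, the space $X$ is a non-empty complete metric space.

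\subsection{Small and large values of $f_Q$}

By a \emph{plane} we mean a $k$-dimensional affine subspace of $\Rm$ obtained by assigning fixed rational values to $m-k$ of the coordinates.

\begin{lemma}\label{small}
Let $P$ be a plane. Then $f_Q\to 0$ uniformly on $P$ as $Q\to\infty$. Moreover, $G\cap P$ is open in $P$ and contained in $X$.
\end{lemma}

\begin{proof}
Let $b$ be a common denominator of the fixed coordinates. Let $\ux\in P$, $Q\geq b$ and $M=\lfloor (Q/b)^{1/k}\rfloor$. Dirichlet's Theorem, applied to the $k$ remaining coordinates of $b\ux$, gives an integer $1\leq q\leq M^k$ with $\Vert qb\ux\Vert\leq 1/M$. As $qb\leq Q$, we get
\[
\psi_{\ux}(Q)\leq 1/M\leq 2(b/Q)^{1/k},
\]
and the first claim follows from $(h2)$. Consequently all but finitely many of the inequalities $f_Q<1$ hold throughout $P$, so $G\cap P$ is open in $P$. Rational points are dense in $P$, hence in $G\cap P$, and therefore $G\cap P\subseteq X$.
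\end{proof}

\begin{lemma}\label{large}
Let $\ur\in\Qm$ have common denominator $d$, let $N\geq 2$ be a multiple of $d^2$, and put
\[
\us=\ur+(N^{-1},N^{-2},\ldots,N^{-m}).
\]
Then $\psi_{\us}(Q)\geq 1/N$ for all $Q<N^m$.
\end{lemma}

\begin{proof}
We have $s_i=a_i/N^i$, where the integer $a_i=N^ir_i+1$ is congruent to $1$ modulo $N/d$. Since $N$ divides $(N/d)^2$, it follows that $a_i$ is coprime to $N$. Any integer $1\leq q<N^m$ can be written as $q=N^{i-1}u$ with $1\leq i\leq m$ and $N\nmid u$. Then $qs_i=ua_i/N$ is not an integer, so $\Vert q\us\Vert\geq 1/N$.
\end{proof}

Between the small and the large values lie the ones we need.

\begin{lemma}\label{ivt}
Let $n\in\mathbb{N}$ and let $B$ be an open axis-parallel cube centred at some $\ur\in R$. Then there are $\uw\in X\cap B$ and $Q\geq n$ with $f_Q(\uw)>1-1/n$.
\end{lemma}

\begin{proof}
Let $d\geq n$ be a common denominator of $\ur$. As $\ur\in G$, we may shrink $B$ so that
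\begin{equation}\label{eq:init}
f_Q<1\quad\text{on }B,\qquad\text{for all }Q<d.
\end{equation}
Put $F=\sup_{Q\geq d}f_Q$ and $\theta=1-\frac1{2n}$. Then $F(\ur)=0$, because $d\ur\in\mathbb{Z}^m$. The restriction of $F$ to any plane is continuous, since by Lemma~\ref{small} it is the uniform limit of $\max_{d\leq Q\leq T}f_Q$ as $T\to\infty$.

We claim that
\begin{equation}\label{eq:s}
F(\us)>\theta\qquad\text{for some }\us\in B\cap\Qm.
\end{equation}
Given $Q\geq d$, let $N$ be the least multiple of $d^2$ exceeding $Q^{1/m}$, and take $\us$ from Lemma~\ref{large}. Then $\us\in B$ once $Q$ is large, and
\[
f_Q(\us)\geq\frac{1}{N\Phi(Q)}\geq\frac{1}{(Q^{1/m}+d^2)\Phi(Q)}.
\]
By $(h1)$ the right hand side exceeds $\theta$ for infinitely many $Q$, which proves \eqref{eq:s}.

Now move from $\ur$ to $\us$ by changing one coordinate at a time. This path stays in $B$. On each of its $m$ segments, $m-1$ coordinates are constant and rational, so the segment lies in a plane. Hence $F$ is continuous along the path, and $F(\uw)=\theta$ at some point $\uw$ of it. From $\theta<1$ and \eqref{eq:init} we get $\uw\in G$. As $\uw$ lies in a plane, Lemma~\ref{small} gives $\uw\in X$. From $\theta>1-1/n$ we get $f_Q(\uw)>1-1/n$ for some $Q\geq d\geq n$.
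\end{proof}

\subsection{Genericity of $(C1),(C2),(C3)$}\label{gen}

For $n\in\mathbb{N}$ define open subsets of $\Rm$ by
\begin{align*}
U_n&=\{\ux: f_n(\ux)<1\},\\
V_n&=\{\ux: f_Q(\ux)>1-1/n\text{ for some }Q\geq n\},\\
W_n&=\{\ux: \psi_{\ux}(Q)<Q^{-n}\text{ for some }Q\geq n\}.
\end{align*}
Properties $(C1)$, $(C2)$, $(C3)$ say that $\ux$ lies in all $U_n$, all $V_n$, all $W_n$, respectively. Thus
\[
E=\bigcap_{n\geq 1}(U_n\cap V_n\cap W_n)
\]
is a $G_\delta$ set. We have $R\subseteq U_n$ by definition, and $R\subseteq W_n$ because $\psi_{\ur}(Q)=0$ for rational $\ur$ and large $Q$. By Lemma~\ref{ivt}, the closure of $V_n\cap X$ contains $R$. So $U_n\cap X$, $V_n\cap X$ and $W_n\cap X$ are open and dense in $X$. By Baire's Theorem $E\cap X$ is dense in $X$, and in particular non-empty.

\section{Proof of Theorem~\ref{F}: packing dimension}\label{met}

We use the standard description of packing dimension in terms of upper box dimension,
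\[
\dim_P E=\inf\Big\{\sup_{j\geq 1}\,\overline{\dim}_B E_j:\; E\subseteq\bigcup_{j\geq 1}E_j,\quad E_j\subseteq\Rm\text{ compact}\Big\},
\]
see~\cite{tricot} or~\cite[Chapter~3]{falconer}. Compact sets suffice here because a bounded set and its closure have the same upper box dimension.

Take any such cover. If every $X\setminus E_j$ were dense in $X$, then Baire's Theorem, applied to these open subsets of $X$ together with those from \S~\ref{gen}, would give a point of $E$ lying in no $E_j$. So some $E_j$ contains a non-empty set $X\cap O$ with $O\subseteq\Rm$ open. Choose $\ur\in R\cap O$ and a plane $P$ through $\ur$. By Lemma~\ref{small}, the set $G\cap P\cap O$ is a neighbourhood of $\ur$ in $P$, and it is contained in $X\cap O\subseteq E_j$. Thus $E_j$ contains a $k$-dimensional cube, so $\overline{\dim}_B E_j\geq k$. We conclude that $\dim_P E\geq k$, and Theorem~\ref{F} is proved. \qed

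\section{Arbitrary norms}

We close with a by-product. Let $|.|$ be any norm on $\Rm$, and define $\psi^{|.|}_{\ux}$ and $\Theta^{|.|}$ by measuring the distance to $\mathbb{Z}^m$ in this norm. Put $\Delta=\sup_{\ux}\Theta^{|.|}(\ux)$. It is known that $\Theta^{|.|}(\ux)=\Delta$ for almost all $\ux$, see~\cite[\S~1]{aw} and the references there. Using this fact in place of Lemma~\ref{large}, we can add the Liouville property and a dimension bound to~\cite[Theorem~1]{aw} in the case of simultaneous approximation.

\begin{corollary}
Let $m\geq 2$ and $c\in[0,\Delta]$. The Liouville vectors with $\Theta^{|.|}(\ux)=c$ form a set of packing dimension at least $m-1$.
\end{corollary}

\begin{proof}
By equivalence of norms, the case $c=0$ follows from Theorem~\ref{A}. For $c>0$, follow \S\S~\ref{ex}--\ref{met} with $k=m-1$, $\Phi(t)=ct^{-1/m}$ and $\psi^{|.|}_{\ux}$ in place of $\psi_{\ux}$. The estimate in the proof of Lemma~\ref{small} changes by a constant factor. Lemma~\ref{large} and $(h1)$ served only to prove \eqref{eq:s}. To recover \eqref{eq:s}, pick $\ux\in B$ with $\Theta^{|.|}(\ux)=\Delta\geq c$. Then $f_Q(\ux)>\theta$ for some $Q\geq d$, and by continuity of $f_Q$ the same inequality holds at a rational point of $B$.
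\end{proof}

\begin{thebibliography}{99}

\bibitem{aw} A. Agin, B. Weiss. The Dirichlet spectrum. {\em Selecta Math.}, to appear. {\em arXiv: 2412.05858}.

\bibitem{as} R. K. Akhunzhanov, D. O. Shatskov. On Dirichlet spectrum for two-dimensional simultaneous Diophantine approximation. {\em Mosc. J. Comb. Number Theory} 3 (2013), no. 3--4, 5--23.

\bibitem{ds} H. Davenport, W. M. Schmidt. Dirichlet's theorem on diophantine approximation. II. {\em Acta Arith.} 16 (1969/70), 413--424.

\bibitem{falconer} K. Falconer. {\em Fractal geometry. Mathematical foundations and applications.} John Wiley \& Sons, Chichester, 1990.

\bibitem{hsw} M. Hussain, J. Schleischitz, B. Ward. On the Folklore set and Dirichlet spectrum for matrices. {\em arXiv: 2402.13451}.

\bibitem{jp} H. Joyce, D. Preiss. On the existence of subsets of finite positive packing measure. {\em Mathematika} 42 (1995), 15--24.

\bibitem{khint} A. Y. Khintchine. \"Uber eine Klasse linearer diophantischer Approximationen. {\em Rend. Circ. Mat. Palermo} 50 (1926), 170--195.

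\bibitem{kmw} D. Kleinbock, N. Moshchevitin, B. Weiss. Singular vectors on manifolds and fractals. {\em arXiv: 1912.13070}.

\bibitem{sch} J. Schleischitz. Exact uniform approximation and Dirichlet spectrum in dimension at least two. {\em Selecta Math. (N.S.)} 29 (2023), no. 5. Numbering refers to the February 2022 version, {\em arXiv: 2202.04951}.

\bibitem{tricot} C. Tricot Jr. Two definitions of fractional dimension. {\em Math. Proc. Cambridge Philos. Soc.} 91 (1982), no. 1, 57--74.

\end{thebibliography}

\end{document}
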